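\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{Central limit theorems for stationary random fields under $\theta$-lex weak dependence: the optimal decay rate}
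\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curato, Stelzer and Str\"oh proved a central limit theorem for stationary random fields on $\Z^m$ with a moment of order $p=2+\delta$ and $\theta$-lex coefficients of order $h^{-\alpha}$, where $\alpha>m(1+1/\delta)$. We determine the exact exponent as a function of the growth of the partial sums. If the sum over any $N$ sites has $L^p$-norm $\Oh(N^\beta)$, $1/2\le\beta\le1$, then the central limit theorem holds for $\alpha>m(\beta p-1)/(p-2)$, and it can fail at equality. The growth bound is automatic for $\beta=1$, which gives back the earlier theorem. For $\beta=1/2$ the exponent is $m/2$, however small $\delta$ is. The same assumptions yield a functional central limit theorem. We also show that for $m\ge2$ the result does not extend to $p=2$: there is a bounded ergodic field, with variances growing at most linearly and coefficients $\Oh(h^{-\alpha})$ for all $\alpha<m$, whose sums over cubes are not asymptotically normal.
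\end{abstract}

\noindent{\it MSC 2020: primary 60F05, 60G60; secondary 60F17, 60G10.}\\[1ex]
{\it Keywords: stationary random fields, weak dependence, lexicographic order, central limit theorems, mixed moving average fields.}

\section{Introduction}

Inference for spatial and spatio-temporal data rests on central limit theorems for random fields. For many models, such as mixed moving average fields (MMAF) and ambit fields, strong mixing is hard to check. Curato, Stelzer and Str\"oh \cite{CSS} therefore introduced the $\theta$-lex coefficients $\theta(h)$. They measure, in $L^1$, how much the law of a single variable is affected by the part of its lexicographic past at distance at least $h$. The main result of that paper, \cite[Theorem 2.9]{CSS}, concerns the sums $S_D=\sum_{j\in D}X_j$ of a stationary centered field on $\Z^m$. They are asymptotically mixed normal, along any sequence of sets with negligible boundary, provided that
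\begin{equation}\label{eq:old}
E[|X_0|^{2+\delta}]<\infty\quad\text{and}\quad\theta(h)=\Oh(h^{-\alpha})\ \text{ for some }\ \alpha>m\Big(1+\frac1\delta\Big).
\end{equation}

The proof verifies the projective criterion of Dedecker \cite{D1998}. Like the earlier conditions of Bolthausen \cite{B1982}, this criterion adds up the influence of the past site by site. The exponent in (\ref{eq:old}) is therefore larger than $m$, and it blows up as $\delta\to0$. For sample means of influenced MMAF, it is lowered to $m$ in \cite[Theorem 3.14]{CSS} by using the linear structure of the model.

Other central limit theorems rely on different assumptions. El Machkouri, Voln\'y and Wu \cite{EVW} treat functions of independent variables. The multiparameter Hannan and Maxwell--Woodroofe theorems in \cite{G2018,PZ,VW} concern rectangles and commuting filtrations. So do the $L^1$-criteria of Lin, Merlev\`ede and Voln\'y \cite{LMV} and of Cuny, Dedecker and Merlev\`ede \cite{CDM}. For polynomial rates, the last of these leads to the same exponent as (\ref{eq:old}).

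We keep the coefficients and the sampling sets of \cite{CSS}. Put $p=2+\delta$ and suppose that $\norm{S_B}_p\le C|B|^\beta$ for all finite sets $B$. We prove that the central limit theorem holds as soon as
\begin{equation}\label{eq:new}
\alpha>\alpha_c(p,\beta):=m\,\frac{\beta p-1}{p-2}.
\end{equation}
By Minkowski's inequality one can always take $\beta=1$, and (\ref{eq:new}) is then (\ref{eq:old}). Any better exponent $\beta$ lowers the required rate, down to $\alpha_c(p,1/2)=m/2$. We also obtain convergence to a Brownian sheet, an extension asked for in \cite[Remark 2.12]{CSS}. The exponent is optimal over the whole range: for all $m$, $p$ and $\beta$, the central limit theorem can fail when $\alpha=\alpha_c(p,\beta)$.

Since $\alpha_c(p,1/2)$ does not depend on $p$, one would expect the variance bound $E[S_B^2]\le C|B|$ to suffice when $\alpha>m/2$. We disprove this for every $m\geq2$. For bounded fields the variance bound does not allow any exponent below $m$, even if one samples only on cubes.

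For processes, a trade-off between moments of partial sums and conditional expectations goes back to Serfling \cite{S1968}, who also imposes a condition on conditional variances. Maxwell and Woodroofe \cite{MW} work with conditional expectations of block sums alone. The obstacle for $m\ge2$ is that two distant cubes can be interleaved in the lexicographic order, so that neither lies in the past of the other. We follow Dedecker's lexicographic version of the Lindeberg method and split the influence of the past into dyadic shells. Each shell gives a Stieltjes sum, which we estimate in the manner of Young \cite{Y1936}. The integrand of this sum oscillates with the rest of the field, and low moments do not control these oscillations. We remove them by a decreasing damping factor.

Section \ref{sec2} contains the limit theorems and the statements on their optimality. Section \ref{sec3} gives an application to MMAF. The longer proofs are collected in Section \ref{sec4}.

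\section{Weak dependence and central limit theorems}\label{sec2}

\subsection{Notations}

For $j\in\R^m$ we write $|j|=\max_s|j^{(s)}|$, and distances refer to this norm. The cardinality of a set $B$ is $|B|$, and $\norm{\cdot}_p$ is the $L^p$-norm. Stationarity is meant in the strict sense. For a real-valued field $X=(X_j)_{j\in\Z^m}$ we put $S_B=S_B(X)=\sum_{j\in B}X_j$, and $\F_A$ is the completed $\sigma$-algebra generated by $(X_j)_{j\in A}$. With $\le_{lex}$ the lexicographic order, let
\[
V_j^h=\{j'\in\Z^m:\ j'\le_{lex}j,\ |j'-j|\ge h\},\qquad h\in\N.
\]
The $\sigma$-algebra of shift invariant events of $X$ is $\I$. An invariant event can be approximated by cylinder events, which can then be shifted. Hence $\I\subset\F_A$ whenever $A$ contains a half-space $\{j:j^{(1)}\le a\}$.

Let $\partial D$ be the set of points of $D$ at distance one from $\Z^m\setminus D$. A \emph{sampling sequence} is a sequence of finite sets $D_n\subset\Z^m$ with $|D_n|\to\infty$ and $|\partial D_n|/|D_n|\to0$. An example is $E_n=\{1,\dots,n\}^m$. The value of the constant $C$ may change from line to line.

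\subsection{Weak dependence properties}

By \cite[Lemma 5.1]{CSS}, the $\theta$-lex coefficients of a stationary field can be written as
\[
\theta(h)=\sup_G\norm{E[G(X_0)|\F_{V_0^h}]-E[G(X_0)]}_1,
\]
where $G$ runs over the bounded functions with Lipschitz constant at most one. For a centered field, truncation of the identity gives $\norm{E[X_j|\F_{V_j^h}]}_1\le\theta(h)$.

\begin{Definition}
Let $p\ge2$ and $\beta\in[1/2,1]$. The field $X$ satisfies condition $M(p,\beta)$ if there is a constant $C$ such that $\norm{S_B}_p\le C|B|^\beta$ for all finite $B\subset\Z^m$.
\end{Definition}

For a stationary field, $M(p,1)$ just says that $X_0\in L^p$. Condition $M(p,1/2)$ follows from any inequality of Marcinkiewicz--Zygmund or Rosenthal type.

\begin{Definition}
For finite $B$, let $\F_B^h=\F_A$ with $A=\bigcap_{j\in B}V_j^h$. The block coefficients of $X$ are
\[
\Theta(h)=\sup\big\{|B|^{-1/2}\norm{E[S_B|\F_B^h]}_2:\ 1\le|B|\le h^m\big\},\qquad h\in\N.
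\]
\end{Definition}

\begin{Proposition}\label{prop:block}
If a stationary centered field satisfies $M(p,\beta)$ with $p>2$, then
\[
\Theta(h)^2\le C\big(h^{\alpha_c(p,\beta)}\theta(h)\big)^{\frac{p-2}{p-1}}.
\]
\end{Proposition}
\begin{proof}
The variable $Y=E[S_B|\F_B^h]$ satisfies $\norm Y_1\le|B|\theta(h)$ and $\norm Y_p\le C|B|^\beta$. By H\"older's inequality,
\[
\norm Y_2^2\le\norm Y_1^{\frac{p-2}{p-1}}\norm Y_p^{\frac p{p-1}}\le C|B|\big(\theta(h)^{p-2}|B|^{\beta p-1}\big)^{\frac1{p-1}}.
\]
It remains to use $|B|\le h^m$.
\end{proof}

\subsection{Central limit theorems for $\theta$-lex-weakly dependent random fields}\label{sec2-3}

We do not assume that the covariances are absolutely summable, so we sum them with the de la Vall\'ee Poussin weights $\omega(x)=\prod_{s=1}^m\min\{1,(2-|x^{(s)}|)_+\}$. Define
\[
\sigma_k^2=\sum_{j\in\Z^m}\omega(2^{-k}j)E[X_0X_j|\I],\qquad
W_n(t)=n^{-m/2}\sum_{j\in E_n}\mathrm{Leb}\big([0,nt]\cap(j-[0,1]^m)\big)X_j
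\]
for $k\geq0$ and $t\in[0,1]^m$. The following is our main result.

\begin{Theorem}\label{thm:main}
Let $X$ be a stationary centered real-valued random field on $\Z^m$ satisfying $M(p,\beta)$ for some $p>2$ and $\beta\in[1/2,1]$. Assume that $\theta(h)=\Oh(h^{-\alpha})$ with $\alpha>m(\beta p-1)/(p-2)$. Then the following statements hold.
\begin{enumerate}[(i)]
\item $X$ satisfies $M(r,1/2)$ for some $r>2$.
\item The sequence $(\sigma_k^2)$ converges in $L^1$ to a non-negative variable $\sigma^2$. For every sampling sequence, $|D_n|^{-1}E[S_{D_n}^2|\I]\to\sigma^2$ in $L^1$ and
\[
|D_n|^{-1/2}S_{D_n}\xrightarrow{\ d\ }\sigma Z,
\]
where $Z$ is standard normal and independent of $\sigma$.
\item $W_n$ converges in distribution in $C([0,1]^m)$ to $\sigma W$, where $W$ is a Brownian sheet independent of $\sigma$.
\end{enumerate}
\end{Theorem}

By Proposition \ref{prop:block}, Theorem \ref{thm:main} is a consequence of the next result.

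\begin{Theorem}\label{thm:block}
Let $X$ be stationary and centered with $X_0\in L^p$ for some $p>2$. If $\Theta(h)=\Oh(h^{-\eta})$ for some $\eta>0$, then statements (i)--(iii) of Theorem \ref{thm:main} hold.
\end{Theorem}
\begin{proof}
See Section \ref{sec4-1}.
\end{proof}

Taking $\beta=1/2$ in Theorem \ref{thm:main} gives a characterization.

\begin{Corollary}\label{cor:half}
Let $X$ be stationary and centered with $\theta(h)=\Oh(h^{-\alpha})$ for some $\alpha>m/2$. Then (i)--(iii) hold if and only if $X$ satisfies $M(p,1/2)$ for some $p>2$.
\end{Corollary}

\begin{Remark}
Under (\ref{eq:old}), H\"older's inequality gives $\norm{E[X_0X_j|\I]}_1\le C\theta(|j|)^{\delta/(1+\delta)}$ for $j\neq0$, which is summable. Then $\sigma^2=\sum_jE[X_0X_j|\I]$, so the case $\beta=1$ of Theorem \ref{thm:main} contains \cite[Theorem 2.9]{CSS}. In that case, (i) and (iii) can also be derived from the results of Dedecker \cite{D2001} by interpolation.
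\end{Remark}

\begin{Remark}
Theorem \ref{thm:main} is not contained in the criterion of \cite{D1998}, which reads
\begin{equation}\label{eq:ded}
\sum_{j\in V_0^1}\norm{X_jE[X_0|\F_{V_0^{|j|}}]}_1<\infty.
\end{equation}
Indeed, let $m/2<\alpha\le m$, let $K=\{k\in\Z^m:k^{(1)}=|k|\}$, and put $X_j=\sum_{k\in K}(1+|k|)^{-m/2-\alpha}Z_{j-k}$ with independent standard normal $Z_j$. For $j\in V_0^h$ and $k\in K$ we have $|j-k|\ge h/2$, so $\theta(h)=\Oh(h^{-\alpha})$. The kernel is summable, so $M(p,1/2)$ holds for all $p$. On the other hand, the set $B=\{-k:k\in K,\ h\le|k|<2h\}$ gives
\[
\norm{E[X_0|\F_{V_0^h}]}_2\ge E[X_0S_B]/\norm{S_B}_2\ge C^{-1}h^{-\alpha}.
\]
Since $\norm{UV}_1\ge C^{-1}\norm U_2\norm V_2$ for jointly Gaussian centered variables, (\ref{eq:ded}) fails.
\end{Remark}

\subsection{Optimality of the assumptions}\label{sec2-4}

The strict inequality (\ref{eq:new}) cannot be relaxed for any value of the parameters.

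\begin{Theorem}\label{thm:sharp}
Let $m\ge1$, $p>2$ and $\beta\in[1/2,1]$. In each of the following cases there is a stationary ergodic centered field satisfying $M(p,\beta)$ and $\theta(h)=\Oh(h^{-\alpha_c(p,\beta)})$ with the stated property.
\begin{enumerate}[(i)]
\item If $\beta>1/2$: $n^{-m/2}|S_{E_n}|\to\infty$ in probability.
\item If $\beta<1$: $M(2,1/2)$ holds, but $|D_n|^{-1/2}S_{D_n}$ does not converge in distribution for some sampling sequence.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Section \ref{sec4-2}.
\end{proof}

For $m=1$ and $\beta=1$, optimality results of this type are known from the theory of strong mixing \cite{B1997,DMR}. Part (ii) uses rare coboundaries on lacunary scales, a device found in \cite{H1983,LMV}. The next example needs a different mechanism. It shows that Corollary \ref{cor:half} has no analogue for $p=2$.

\begin{Theorem}\label{thm:two}
Let $m\ge2$. There is a bounded stationary ergodic centered field on $\Z^m$ such that
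\begin{enumerate}[(i)]
\item $\theta(h)=\Oh(h^{-\alpha})$ for every $\alpha<m$,
\item $E[S_B^2]\le C|B|$ for all finite $B$,
\item $n^{-m/2}S_{E_n}$ does not converge to a normal law, degenerate or not.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Section \ref{sec4-2}.
\end{proof}

\begin{Remark}
For bounded fields, (\ref{eq:old}) covers every $\alpha>m$. Hence, for $m\geq2$ and bounded fields, the critical exponent is $m/2$ under $M(p,1/2)$ with any $p>2$, and it jumps to $m$ at $p=2$. We do not determine the critical exponent for unbounded fields that satisfy $M(2,1/2)$ and are sampled only on cubes.
\end{Remark}

\section{Mixed moving average fields}\label{sec3}

Let $X$ be a real-valued centered $(A,\Lambda)$-influenced MMAF satisfying the assumptions of \cite[Proposition 3.11(i)]{CSS}. Let $\hat\theta(h)$ be the bound on $\theta(h)$ given there, which is computed from the $L^2$-tail of the kernel. The proof of that proposition splits $X_0$ into independent centered parts $X_0^{(h)}$ and $X_0-X_0^{(h)}$, where $X_0^{(h)}$ is independent of $\F_{V_0^h}$ and $\norm{X_0-X_0^{(h)}}_2\le\hat\theta(h)$. For these fields no bound on partial sums has to be checked.

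\begin{Corollary}
Assume that $\hat\theta(h)=\Oh(h^{-\alpha})$ with $\alpha>m/2$. Suppose that $G$ is Lipschitz and $X_0\in L^p$ for some $p>2$, or that $G$ is a polynomial and $X_0$ has all moments. Then (i)--(iii) of Theorem \ref{thm:main} hold for $(G(X_j)-E[G(X_0)])_{j\in\Z^m}$.
\end{Corollary}
\begin{proof}
We have $\norm{X_0^{(h)}}_s\le\norm{X_0}_s$ for $s\ge1$. In both cases, using H\"older's inequality in the second, we get for every $\alpha'<\alpha$
\[
\norm{E[G(X_0)|\F_{V_0^h}]-E[G(X_0)]}_2\le\norm{G(X_0)-G(X_0^{(h)})}_2\le Ch^{-\alpha'}.
\]
The transformed field thus has $\Theta(h)\le Ch^{m/2-\alpha'}$, and Theorem \ref{thm:block} applies.
\end{proof}

The corresponding results \cite[Theorem 3.14 and Corollary 3.17]{CSS} require $\alpha>m$. For the MSTOU processes on $\R\times\R^m$ of \cite[Section 3.7]{CSS}, with a Gamma mixing law of shape $a$, one has $\hat\theta(h)=\Oh(h^{(m+1-a)/2})$. Given a moment of order $p>2$, the condition $a>3(m+1)$ for the sample mean therefore becomes $a>2(m+1)$. Since MMAF are functions of independent noise, they can also be studied by finite range approximation as in \cite{EVW}. Theorems \ref{thm:main} and \ref{thm:block} need no such representation.

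\section{Proofs}\label{sec4}

\subsection{Proofs of Section \ref{sec2-3}}\label{sec4-1}

We work under the assumptions of Theorem \ref{thm:block} and may assume $p\le3$. Constants depend only on $m$, $p$, $\eta$, the law of $X$ and the test function $f$ introduced below.

Since $\I\subset\F_B^h$ and $\Theta(h)\to0$, we have $E[X_j|\I]=0$. A function $c:B\to[-1,1]$ is a difference of two convex combinations of indicators of subsets $B'\subset B$, and $\F_B^h\subset\F_{B'}^h$. Therefore
\begin{equation}\label{eq:weights}
\Big\lVert E\Big[\sum_{j\in B}c(j)X_j\Big|\F_B^h\Big]\Big\rVert_2\le2\Theta(h)|B|^{1/2}\qquad\text{if }|B|\le h^m.
\end{equation}
For $2\le r\le p$, let $K_r(N)$ be the supremum of $|B|^{-1/2}\norm{\sum_{j\in B}c(j)X_j}_r$ over $1\le|B|\le N$ and $c:B\to[-1,1]$. It is at most $N^{1/2}\norm{X_0}_r$, hence finite.

Fix a set $D=\{j_1<_{lex}\dots<_{lex}j_N\}$, a function $c:\Z^m\to[-1,1]$ vanishing outside $D$, and $\tau\in(0,1]$. We call $i$ the rank of $j_i$ and put
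\[
\xi_i=\tau N^{-1/2}c(j_i)X_{j_i},\qquad T_i=\xi_1+\dots+\xi_i,\qquad\xi^A=(\xi_i\one_{\{j_i\in A\}})_{i\le N}\quad(A\subset\Z^m).
\]
For $x\in\R^N$ and $I\subset\{1,\dots,N\}$, write $x(I)=\sum_{i\in I}x_i$. Let $\norm x_V$ be the maximum of $(\sum_sx(I_s)^2)^{1/2}$ over all families of disjoint intervals $I_s$.

Fix also a shift $w\in\Z^m$; all bounds will be uniform in $w$. For $l\ge0$, let $\mathcal Q_l$ be the partition of $\Z^m$ into the cubes $w+2^l(j+[0,1)^m)$, $j\in\Z^m$, and let $Q_l(i)$ be the cube containing $j_i$. For $Q\in\mathcal Q_l$, let $Q^*$ be the union of $Q$ and its $3^m-1$ neighbors in $\mathcal Q_l$. If $\hat Q\in\mathcal Q_{l+1}$ is the parent of $Q$, put $Q^{**}=\hat Q^*\supset Q^*$ and
\[
u^Q=\xi^{Q^{**}\setminus Q^*},\qquad N_Q=|Q^{**}\cap D|,\qquad\tau_Q=\tau(N_Q/N)^{1/2}.
\]
Then
\begin{equation}\label{eq:overlap}
N_Q\le6^m2^{lm},\qquad\sum_{Q\in\mathcal Q_l}\tau_Q^2\le6^m\tau^2.
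\end{equation}
If $i_1<\dots<i_M$ are the ranks of the points of $Q\cap D$, put $t_0=0$ and $t_s=i_s-1$. For a sequence $z=(z_i)_{0\le i\le N}$, its quadratic variation along these times is
\[
[z]_Q=\max_{0\le s_0<s_1<\dots\le M}\Big(\sum_a|z_{t_{s_a}}-z_{t_{s_{a-1}}}|^2\Big)^{1/2}.
\]
The first lemma bounds the influence of the distant past.

\begin{Lemma}\label{lem:young}
Let $\Phi_i:\R^N\to\mathbb C$, $0\le i\le N$, be Lipschitz functions such that $\Phi_i$ depends only on the first $i$ coordinates. Put
\[
R_k(\Phi)=\sum_{i=1}^N\xi_i\,\Phi_{i-1}(\xi-\xi^{Q_k(i)^*}),\qquad\Psi_i^Q=\Phi_i(\xi-\xi^{Q^*})-\Phi_i(\xi-\xi^{Q^{**}}).
\]
Then
\[
\norm{E[R_k(\Phi)|\I]}_1\le C\sum_{l\ge k}(l+1)\Theta(2^l)\sum_{Q\in\mathcal Q_l}\tau_Q\,\big\lVert[\Psi^Q]_Q\big\rVert_2.
\]
\end{Lemma}
\begin{proof}
For large $l$ we have $Q_l(i)^*\supset D$. Telescoping gives
\[
R_k(\Phi)=\sum_i\xi_i\Phi_{i-1}(0)+\sum_{l\ge k}\sum_{Q\in\mathcal Q_l}\ \sum_{i:\,j_i\in Q}\xi_i\Psi^Q_{i-1}.
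\]
The first sum has conditional mean zero given $\I$. Fix $Q\in\mathcal Q_l$ and write $\psi_s=\Psi^Q_{t_s}$, so that $\psi_0=0$. Delete the binary digits of $s$ one at a time, starting with the lowest. This gives $\psi_s=\sum(\psi_b-\psi_{b-2^\nu})$, where the sum is over the pairs $(\nu,b)$ such that $b$ is an odd multiple of $2^\nu$ and $b\le s<b+2^\nu$. Since $M\le2^{lm}$,
\[
\sum_{s=1}^M\xi_{i_s}\psi_s=\sum_{\nu=0}^{lm}\sum_b(\psi_b-\psi_{b-2^\nu})\sum_{b\le s<b+2^\nu,\ s\le M}\xi_{i_s}.
\]
Let $B$ be the set of sites in the innermost sum. The factor $\psi_b-\psi_{b-2^\nu}$ depends only on sites that lie outside $Q^*$ and precede all of $B$. It is therefore $\F_B^{2^l}$-measurable. We condition on $\F_B^{2^l}\supset\I$ and use (\ref{eq:weights}). For fixed $\nu$ the sets $B$ are disjoint, and so are the intervals $(b-2^\nu,b]$. By the Cauchy--Schwarz inequality, each $\nu$ contributes at most $2\Theta(2^l)\tau_Q\norm{[\Psi^Q]_Q}_2$.
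\end{proof}

We also need the variational form of the Rademacher--Menshov argument (see \cite{LL}). Number the points of $Q^{**}\cap D$ consecutively. Every interval of these points is a disjoint union of dyadic intervals, at most two of each length. By Minkowski's inequality, $\norm{u^Q}_V\le2\sum_\nu(\sum_Ju^Q(J)^2)^{1/2}$, where $J$ runs over the dyadic intervals of length $2^\nu\le N_Q$. Hence
\begin{equation}\label{eq:RM}
\big\lVert\,\norm{u^Q}_V\big\rVert_2\le C(l+1)K_2(N)\tau_Q,\qquad Q\in\mathcal Q_l.
\end{equation}

\begin{Lemma}\label{lem:var}
We have $\sup_NK_2(N)<\infty$. The sequence $(\sigma_k^2)$ has a limit $\sigma^2\ge0$ in $L^1$, and $|D_n|^{-1}E[S_{D_n}^2|\I]\to\sigma^2$ in $L^1$ for every sampling sequence.
\end{Lemma}
\begin{proof}
Take $\tau=1$ and $\Phi_i(x)=x([1,i])$, so that $[\Psi^Q]_Q\le\norm{u^Q}_V$. The relation $j_{i'}\in Q_k(i)^*$ is symmetric in $i$ and $i'$. Thus
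\begin{equation}\label{eq:square}
T_N^2=\sum_{i,i'}\one_{\{j_{i'}\in Q_k(i)^*\}}\xi_i\xi_{i'}+2R_k(\Phi).
\end{equation}
Lemma \ref{lem:young}, (\ref{eq:overlap}) and (\ref{eq:RM}) give $\norm{E[R_k(\Phi)|\I]}_1\le CK_2(N)2^{-k\eta/2}$. With $k=0$ we obtain $K_2(N)^2\le C+CK_2(N)$, which proves the first claim.

Now take $D=D_n$ and $c=\one_D$, and average (\ref{eq:square}) over $w\in\{0,\dots,2^k-1\}^m$. The indicator becomes $\omega(2^{-k}(j_{i'}-j_i))$. Since $|D_n\cap(D_n+j)|/|D_n|\to1$ for every $j$,
\[
\limsup_{n\to\infty}\big\lVert|D_n|^{-1}E[S_{D_n}^2|\I]-\sigma_k^2\big\rVert_1\le C2^{-k\eta/2}.
\]
So $(\sigma_k^2)$ is a Cauchy sequence in $L^1$, and the other claims follow.
\end{proof}

For nonlinear test functions we introduce the damping factor. For $\nu\ge1$, let $\mathcal J_\nu$ be the partition of $\{1,\dots,N\}$ into the non-empty sets among $\{i:(b-1)2^{-\nu}<i/N\le b2^{-\nu}\}$, $1\le b\le2^\nu$. For $\varepsilon\in(0,1]$ and $x,u\in\R^N$, define
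\[
\Gamma_i(x,u)=\varepsilon\sum_{\nu\ge1}\nu^{-2}\sum_{J\in\mathcal J_\nu,\ J\subset[1,i]}x(J)u(J),\qquad\Gamma_i(x)=\Gamma_i(x,x).
\]
We have $\Gamma_0=0$, the forms $\Gamma_i-\Gamma_{i-1}$ are positive semidefinite, and $\Gamma_N(u)\le2\norm u_V^2$.

\begin{Lemma}\label{lem:damp}
Let $f:\R\to\mathbb C$ be bounded with three bounded continuous derivatives, and let $\Phi_i(x)=e^{-\Gamma_i(x)}f'(x([1,i]))$. Then
\[
\norm{E[R_k(\Phi)|\I]}_1\le C\varepsilon^{-1/2}\tau^2\,2^{-k\eta/2}.
\]
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:young} and (\ref{eq:overlap}), it suffices to show that
\begin{equation}\label{eq:goal}
\big\lVert[\Psi^Q]_Q\big\rVert_2\le C\varepsilon^{-1/2}(l+1)^{5/2}\tau_Q,\qquad Q\in\mathcal Q_l.
\end{equation}
Put $\norm z_Q=\max_s|z_{t_s}|+[z]_Q$, and note that $\norm{zz'}_Q\le\norm z_Q\norm{z'}_Q$. Let $x,u\in\R^N$ and $\gamma_i=\Gamma_i(x)$. The derivative of $\Phi_i$ at $x$ in the direction $u$ is
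\begin{equation}\label{eq:deriv}
\begin{aligned}
\partial_u\Phi_i(x)={}&\big(e^{-\gamma_i/2}f''(x([1,i]))\big)\big(e^{-\gamma_i/2}u([1,i])\big)\\
&-2\big(e^{-\gamma_i/2}f'(x([1,i]))\big)\big(e^{-\gamma_i/2}\Gamma_i(x,u)\big).
\end{aligned}
\end{equation}

We first bound the two factors containing $u$. Since $(\gamma_i)$ is non-decreasing, $\norm{e^{-\gamma/2}u([1,\cdot])}_Q\le4\norm u_V$. By the Cauchy--Schwarz inequality, the total variation of the sequence $e^{-\gamma_i/2}\Gamma_i(x,u)$ is at most
\[
\Gamma_N(u)^{1/2}\bigg(\Big(\sum_ie^{-\gamma_i}(\gamma_i-\gamma_{i-1})\Big)^{1/2}+\sum_i\gamma_{i-1}^{1/2}\big(e^{-\gamma_{i-1}/2}-e^{-\gamma_i/2}\big)\bigg).
\]
The two sums are bounded by $\int_0^\infty e^{-y}dy$ and $\frac12\int_0^\infty y^{1/2}e^{-y/2}dy$. The sequence starts at zero, so $\norm{e^{-\gamma/2}\Gamma(x,u)}_Q\le C\norm u_V$.

For the other two factors, fix $L\in\N$. For an interval $I=(t,t']$, let $I^\circ$ be the union of the members of $\mathcal J_L$ contained in $I$. The set $I\setminus I^\circ$ consists of at most two proper subsets of members of $\mathcal J_L$, so $|I\setminus I^\circ|\le2N2^{-L}$. Moreover, $I^\circ$ is a disjoint union of members of $\mathcal J_1,\dots,\mathcal J_L$, at most two from each. By the Cauchy--Schwarz inequality,
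\[
x(I^\circ)^2\le2L^3\varepsilon^{-1}(\gamma_{t'}-\gamma_t).
\]
For $g\in\{f',f''\}$, the increment of $e^{-\gamma_i/2}g(x([1,i]))$ over $I$ is therefore bounded in modulus by a constant times
\[
\big(e^{-\gamma_t/2}-e^{-\gamma_{t'}/2}\big)+\big(L^3\varepsilon^{-1}e^{-\gamma_{t'}}(\gamma_{t'}-\gamma_t)\big)^{1/2}+\min\{1,|x(I\setminus I^\circ)|\}.
\]
Over disjoint intervals, the numbers $e^{-\gamma_{t'}}(\gamma_{t'}-\gamma_t)$ add up to at most one. Let $\Delta(x)$ be the sum of $\min\{1,|x(I\setminus I^\circ)|\}$ over the intervals $I=(t_s,t_{s'}]$, $0\le s<s'\le M$, of which there are at most $4^{lm}$. Returning to (\ref{eq:deriv}), we have shown that
\begin{equation}\label{eq:det}
[\partial_u\Phi(x)]_Q\le C\norm u_V\big(L^{3/2}\varepsilon^{-1/2}+\Delta(x)\big).
\end{equation}

Now $\Psi^Q=\int_0^1\partial_{u^Q}\Phi(x^\lambda)\,d\lambda$ with $x^\lambda=\xi-\xi^{Q^{**}}+\lambda u^Q$. Lemma \ref{lem:var} gives $E[x^\lambda(I\setminus I^\circ)^2]\le C2^{-L}$. With $1/q=1/2-1/p$, it follows that $\norm{\Delta(x^\lambda)}_q\le C4^{lm}2^{-L/q}$. Also,
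\[
\big\lVert\,\norm{u^Q}_V\big\rVert_p\le\sum_i\norm{u_i^Q}_p\le C2^{lm/2}\tau_Q.
\]
Choose $L=\lceil3qm(l+1)\rceil$. By H\"older's inequality, $\norm{u^Q}_V\Delta(x^\lambda)$ has $L^2$-norm at most $C\tau_Q$. Together with (\ref{eq:RM}) and (\ref{eq:det}), this proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Let $f$ and $\Phi$ be as in Lemma \ref{lem:damp}. The variables $\chi_i=e^{-\Gamma_i(\xi)}$ decrease from $\chi_0=1$. For $1\le a\le N$, summation by parts gives
\begin{equation}\label{eq:abel}
\Lambda_a:=\sum_{i\le a}\chi_{i-1}\big(f(T_i)-f(T_{i-1})\big)=\chi_{a-1}f(T_a)+\sum_{i=1}^{a-1}(\chi_{i-1}-\chi_i)f(T_i)-f(0).
\end{equation}
Let $h=2^k$ and $v_i=\xi^{Q_k(i)^*}([1,i-1])$. Then
\begin{equation}\label{eq:dec}
\Lambda_N=R_k(\Phi)+\sum_{i=1}^N(\chi_{i-1}A_i+B_i),
\end{equation}
where
\begin{align*}
A_i&=f(T_i)-f(T_{i-1})-\xi_if'(T_{i-1}-v_i),\\
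B_i&=\xi_if'(T_{i-1}-v_i)\big(e^{-\Gamma_{i-1}(\xi)}-e^{-\Gamma_{i-1}(\xi-\xi^{Q_k(i)^*})}\big).
\end{align*}
Call $i'$ close to $i$ if $|j_{i'}-j_i|<2h$, and let $\zeta_i$ be the sum of $|\xi_{i'}|$ over these $i'$. Then $|\xi_i|+|v_i|\le\zeta_i$ and $\norm{\zeta_i}_p\le Ch^m\tau N^{-1/2}$. Let $\kappa_i\le2$ be the sum of $\nu^{-2}$ over those $\nu$ for which some $J\in\mathcal J_\nu$ with $J\subset[1,i-1]$ contains a rank close to $i$. The function $y\mapsto e^{-y^2}$ is Lipschitz and $\Gamma_{i-1}^{1/2}$ is a seminorm. Using this for $B_i$ and Taylor's formula for $A_i$, we get
\begin{equation}\label{eq:taylor}
|B_i|\le C\kappa_i^{1/2}\zeta_i^2,\qquad|A_i|\le C\zeta_i^2,\qquad\big|A_i-f''(T_{i-1})(\xi_iv_i+\tfrac12\xi_i^2)\big|\le C\zeta_i^p.
\end{equation}

\emph{Proof of (i).} We use a good-$\lambda$ argument in the style of \cite{BG}. Let $\varepsilon=1/16$, and take $f$ with $0\le f\le1$, $f=0$ on $[-1,1]$ and $f=1$ outside $[-2,2]$. Then $A_i=B_i=0$ unless $|T_{i-1}|+\zeta_i>1$. By Lemma \ref{lem:var}, this event has probability at most $Ch^{2m}\tau^2$. From (\ref{eq:abel})--(\ref{eq:taylor}), Lemma \ref{lem:damp} and H\"older's inequality,
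\[
E[\chi_Nf(T_N)]\le E[\Lambda_N]\le C\tau^2\big(h^{-\eta/2}+h^{4m}\tau^{2-4/p}\big).
\]
Choose $k$ so that $h\le\tau^{-(1-2/p)/(4m)}<2h$. The right-hand side is then at most $C\tau^{r_1}$, where $r_1>2$ depends only on $m$, $p$ and $\eta$.

The variables $U=T_N/\tau$ and $G=\Gamma_N(\xi)/\tau^2$ do not depend on $\tau$. Taking $\tau=1/y$, we obtain
\[
P(|U|>2y)\le Cy^{-r_1}+P(G>y^2),\qquad y\ge1.
\]
Fix $2<r<\min\{r_1,p\}$. Minkowski's inequality gives $\norm G_{r/2}\le2\varepsilon K_r(N)^2=K_r(N)^2/8$. Integrating against $ry^{r-1}dy$, and taking the supremum over $c$ and over sets with at most $N$ points, we find
\[
4^{-r/2}K_r(N)^r\le C+8^{-r/2}K_r(N)^r.
\]
Since $K_r(N)$ is finite, $\sup_NK_r(N)<\infty$. This proves (i).

\emph{Proof of (ii).} Let $\tau=1$, let $D=D_n$ run through a sampling sequence, and let $c=c_n$ satisfy
\begin{equation}\label{eq:c}
\sum_j|c(j+e)-c(j)|=o(N)\ \text{ for each }e\in\Z^m,\qquad\frac1N\sum_jc(j)^2\to v.
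\end{equation}
Fix $t\in\R$ and $f(x)=e^{\mathrm itx}$. We prove that
\begin{equation}\label{eq:cf}
E[f(T_N)|\I]\to e^{-t^2\sigma^2v/2}\quad\text{in }L^1.
\end{equation}
With $c=\one_D$ and Lemma \ref{lem:var}, this gives (ii).

Every line parallel to the first axis that meets $D$ also meets $\partial D$. So each hyperplane $\{j^{(1)}=\text{const}\}$ contains at most $|\partial D|$ points of $D$, and for fixed $d$,
\begin{equation}\label{eq:rank}
|j_i-j_{i'}|\le d\quad\Longrightarrow\quad|i-i'|\le(d+1)|\partial D|=o(N).
\end{equation}
Keep $k$ and $\varepsilon$ fixed. By (\ref{eq:rank}), each given $\nu$ contributes to $\kappa_i$ for only $o(N)$ ranks $i$. Hence $N^{-1}\sum_i\kappa_i\to0$ and $\sum_iE|B_i|\to0$. Also $\sum_iE[\zeta_i^p]\to0$.

Setting the weights of rank above $a$ to zero shows that (\ref{eq:dec}) and Lemma \ref{lem:damp} apply to each $\Lambda_a$. We average over $w\in\{0,\dots,2^k-1\}^m$, which affects neither $\chi_i$ nor $T_i$. By (\ref{eq:taylor}) and (\ref{eq:c}),
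\begin{equation}\label{eq:mid}
\limsup_{n\to\infty}\max_{a\le N}\Big\lVert E\Big[\Lambda_a+\frac{t^2}{2N}\sum_jg_a(j)Y_j\Big|\I\Big]\Big\rVert_1\le C\varepsilon^{-1/2}2^{-k\eta/2}.
\end{equation}
Here $g_a$ vanishes outside $D$, and
\[
g_a(j_i)=\one_{\{i\le a\}}c(j_i)^2\chi_{i-1}f(T_{i-1}),\qquad Y_j=X_j^2+2\sum_{e<_{lex}0}\omega(2^{-k}e)X_jX_{j+e}.
\]

We claim that $Y_j$ may be replaced by $E[Y_j|\I]=\sigma_k^2$ in (\ref{eq:mid}). First, for fixed $e$ and uniformly in $a$,
\begin{equation}\label{eq:slow}
\sum_jE|g_a(j+e)-g_a(j)|=o(N).
\end{equation}
For the factor $c^2$, and for pairs with a point outside $D$, this follows from (\ref{eq:c}). For $f(T_{i-1})$ it follows from (\ref{eq:rank}) and $\norm{T_i-T_{i'}}_2^2\le C|i-i'|/N$. For $\one_{\{i\le a\}}\chi_{i-1}$ it follows from (\ref{eq:rank}), because a monotone sequence $(z_i)$ in $[0,1]$ satisfies $\sum_i\max_{|i'-i|\le d}|z_{i'}-z_i|\le2d$. Second, by the mean ergodic theorem and truncation, $Y_0-\sigma_k^2$ is an $L^1$-limit of finite sums of differences $Z_e-Z_0$, where $(Z_j)$ is a bounded stationary function of $X$. By summation by parts and (\ref{eq:slow}), $N^{-1}\sum_jg_a(j)(Z_{j+e}-Z_j)\to0$ in $L^1$, uniformly in $a$. As $|g_a|\le\one_D$, the claim follows.

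Letting $k\to\infty$, we conclude that (\ref{eq:mid}) holds with $\sigma^2$ in place of $Y_j$ and with right-hand side zero. Next we remove the damping. By (\ref{eq:abel}), $|\Lambda_a-f(T_a)+1|\le2(1-\chi_N)$. Moreover $E[1-\chi_N]\le E[\Gamma_N(\xi)]\le C\varepsilon$, so $E[(1+\sigma^2)(1-\chi_N)]\to0$ as $\varepsilon\to0$, uniformly in $n$. Thus $\varphi_a=E[f(T_a)|\I]$ satisfies
\[
\max_{a\le N}\Big\lVert\varphi_a-1+\frac{t^2\sigma^2}{2N}\sum_{i\le a}c(j_i)^2\varphi_{i-1}\Big\rVert_1\to0.
\]
The products $\pi_a=\prod_{i\le a}(1-t^2\sigma^2c(j_i)^2/(2N))$ solve this recursion without error. For each $b>0$, the discrete Gronwall inequality gives $\norm{(\varphi_N-\pi_N)\one_{\{\sigma^2\le b\}}}_1\to0$. Since $\pi_N\to e^{-t^2\sigma^2v/2}$ almost surely and $|\varphi_N|\le1$, (\ref{eq:cf}) follows.

\emph{Proof of (iii).} Up to a constant factor, a linear combination of values of $W_n$ is a sum $T_N$ with $D=E_n$ and weights satisfying (\ref{eq:c}). So (\ref{eq:cf}) yields convergence of the finite-dimensional distributions.

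The increment of $W_n$ over a rectangle $R$ with sides $d_1,\dots,d_m$ involves at most $\prod_s(nd_s+2)$ variables, with weights at most $n^{-m/2}\prod_s\min\{1,nd_s\}$. Since $\sup_NK_r(N)<\infty$, its $r$-th absolute moment is at most $C\,\mathrm{Leb}(R)^{r/2}$. As $r/2>1$, the criterion of Bickel and Wichura \cite[Theorem 3]{BW} gives tightness in the Skorokhod space. All paths, including those of the limit, are continuous, so the convergence holds in $C([0,1]^m)$.
\end{proof}

\subsection{Proofs of Section \ref{sec2-4}}\label{sec4-2}

The examples are built from lattice versions of MMAF with Poisson noise. A \emph{cluster} is a non-zero, finitely supported function $y:\Z^m\to\R$. We write $y(B)=\sum_{j\in B}y(j)$, and $\diam y$ for the diameter of its support. Let $\mu$ be a measure on a countable set of clusters, invariant under translations and under $y\mapsto-y$, with $\int(|y(0)|+y(0)^2)\,d\mu<\infty$. Its \emph{cluster field} is
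\[
Y_j=\sum_yN_y\,y(j),
\]
where the $N_y$ are independent Poisson variables with means $\mu(\{y\})$. This field is stationary and symmetric. It is a factor of an i.i.d.\ field and hence ergodic. We have $E[S_B^2]=\int y(B)^2d\mu$ and
\begin{gather}
-\log E[e^{\mathrm itS_B}]=\int\big(1-\cos(ty(B))\big)\,d\mu,\label{eq:levy}\\
E[|S_B|^p]\le C\,E[S_B^2]^{p/2}+C\int|y(B)|^p\,d\mu,\label{eq:ros}\\
\theta(h)\le2\int|y(0)|\one_{\{\diam y\ge h\}}\,d\mu.\label{eq:thetac}
\end{gather}
Here (\ref{eq:ros}) is Rosenthal's inequality. The bound (\ref{eq:thetac}) holds because the part of $Y_0$ due to clusters of diameter less than $h$ is independent of $(Y_j)_{|j|\ge h}$.

We say that $y$ has \emph{intensity} $\rho$ if each translate of $y$ and of $-y$ receives mass $\rho/2$. Such a cluster contributes $\rho|\hat y|^2$ to the spectral density $s$, where $\hat y(\lambda)=\sum_jy(j)e^{\mathrm i\langle j,\lambda\rangle}$ for $\lambda\in[-\pi,\pi]^m$. With this normalization, $E[S_B^2]\le|B|\sup s$.

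Suppose that $y$ is a linear combination of uniform distributions on boxes with all sides at least $\ell$, and that the absolute values of the coefficients add up to at most $Cq$. If $y(\Z^m)=0$, then
\begin{equation}\label{eq:fourier}
|\hat y(\lambda)|\le Cq\min\big\{|\lambda|\diam y,\ 1,\ (\ell|\lambda|)^{-1}\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\alpha=\alpha_c(p,\beta)\ge m/2$ and $\gamma=\beta p-1\in(0,p-1]$, so that $\alpha(p-2)=m\gamma$. Let $\phi_\ell$ be the uniform distribution on $\{0,\dots,\ell-1\}^m$. For $s\ge1$,
\begin{equation}\label{eq:conv}
\sum_{w\in\Z^m}\phi_\ell(B+w)^s\le|B|\min\{1,|B|\ell^{-m}\}^{s-1}.
\end{equation}

(i) For $k\ge1$, put $\ell_k=2^k$ and give the cluster $k^{-1}\ell_k^\alpha\phi_{\ell_k}$ the intensity $k\ell_k^{-2\alpha}$. By (\ref{eq:thetac}), $\theta(h)\le2\sum_{\ell_k\ge h}\ell_k^{-\alpha}\le Ch^{-\alpha}$. By (\ref{eq:conv}),
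\begin{align*}
E[S_B^2]&\le|B|\sum_kk^{-1}\min\{1,|B|\ell_k^{-m}\}\le C|B|\log(2|B|),\\
\int|y(B)|^pd\mu&\le|B|\sum_kk^{1-p}\ell_k^{m\gamma}(|B|\ell_k^{-m})^\gamma\le C|B|^{\beta p}.
\end{align*}
As $\beta>1/2$, (\ref{eq:ros}) gives $M(p,\beta)$. Keeping in (\ref{eq:levy}) only the clusters with $k\le K$ that lie inside $E_n$, we find
\[
\liminf_{n\to\infty}\big(-\log E[\exp(\mathrm itn^{-m/2}S_{E_n})]\big)\ge\frac{t^2}2\sum_{k\le K}\frac1k
\]
for every $K$. The characteristic functions thus tend to zero at every $t\ne0$, which proves the claim.

(ii) Put $\ell_k=2^{4^k}$ and $q_k=\ell_k^\alpha$, and let $e_1$ be the first unit vector. Give the cluster $q_k(\phi_{\ell_k}-\phi_{\ell_k}(\cdot-\ell_ke_1))$ the intensity $q_k^{-2}$. Again $\theta(h)\le Ch^{-\alpha}$. By (\ref{eq:fourier}), the spectral density is at most $C\sum_k\min\{\ell_k|\lambda|,(\ell_k|\lambda|)^{-1}\}^2\le C$, so $M(2,1/2)$ holds. Since now $0<\gamma<p-1$,
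\[
\int|y(B)|^pd\mu\le C|B|\sum_k\ell_k^{m\gamma}\min\{1,|B|\ell_k^{-m}\}^{p-1}\le C|B|^{\beta p},
\]
and $M(p,\beta)$ follows.

Only clusters that meet both $E_n$ and its complement contribute to $S_{E_n}$. Together with (\ref{eq:conv}), this gives
\[
n^{-m}E[S_{E_n}^2]\le C\sum_k\min\{\ell_k/n,(n/\ell_k)^m\},
\]
which tends to zero along $n=\ell_k^2$.

Now let $D_k'$ be a union of $\lceil\ell_k^{2\alpha-m}\rceil$ cubes of side $\ell_k$ at mutual distances larger than $2\ell_k$. Then $q_k^2\le|D_k'|\le2q_k^2$. Consider the translates of the $k$-th cluster whose positive block is one of these cubes, shifted by a vector in $[0,\ell_k/(2m))^m$. They satisfy $q_k/2\le y(D_k')\le q_k$, and their total mass is at least $(2m)^{-m}/2$. By (\ref{eq:levy}) with $t=|D_k'|^{-1/2}$, the normalized sums over $D_k'$ do not tend to zero in probability. Alternating $E_{\ell_k^2}$ and $D_k'$ gives the required sampling sequence.
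\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The field is a sum of independent components, one for each $g\ge2$. The $g$-th component contains pairs of opposite charges $\pm n^{m/2}$ at distance of order $n=2^{4^g}$. These pairs destroy normality at scale $n$. On their own they would make $\theta(n)$ too large, since the first charge predicts the second. We add a cascade of larger and rarer clusters that cancels this prediction up to a small error. Below, constants do not depend on $g$.

\emph{Step 1: the clusters.} Fix $g\geq2$ and put
\[
i_1=4^g,\qquad n=2^{i_1},\qquad i_0=i_1/2+g,\qquad H=2^{-gm},\qquad q_i=H2^{im}.
\]
Then $q_{i_0}=n^{m/2}$, $\sqrt n\le2^{i_0}\le n/4$ and $H^{-1}\le n^{m/4}$. Write sites as $(t,x)\in\Z\times\Z^{m-1}$ and call $t$ the time. Let $\phi_i$ now be the uniform distribution on $\{0,\dots,2^i-1\}\subset\Z$, and let $z_i$ be the shift $z_i\phi(t)=\phi(t-2^i)$. Define
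\[
f_i=(2z_i-z_i^2)\phi_i,\qquad r_i=\tfrac14(6z_i^2-2z_i^3-3z_i^4-z_i^5)\phi_i,\qquad d_i=z_i^6\phi_{i+1}.
\]
Since $\phi_{i+1}=\frac12(1+z_i)\phi_i$, we have $f_{i+1}=\frac12(2z_i^2+2z_i^3-z_i^4-z_i^5)\phi_i$. Expanding the products verifies the identity
\begin{equation}\label{eq:key}
\tfrac12(1+z_i^{-1})f_{i+1}-(1-z_i^{-1})r_i=f_i.
\end{equation}
In the following table, row 0 is used once, and rows 1--5 are used for every \emph{stage} $i\in\{i_0,\dots,i_1-1\}$. We count row 0 in stage $i_0$.
\[
\begin{array}{c|c|cc|cc}
\text{row}&c&a&U&b&V\\\hline
0&-1&i_0&\phi_{i_0}&i_0&f_{i_0}\\
1&-1&i+1&\phi_{i+1}-d_i&i&f_{i+1}-z_i^{-1}\phi_i\\
2&1/2&i&\phi_i-d_i&i&f_{i+1}-z_i^{-1}\phi_i\\
3&1/2&i&z_i\phi_i-d_i&i&f_{i+1}-z_i^{-1}\phi_i\\
4&-1&i&\phi_i-d_i&i&r_i\\
5&1&i&z_i\phi_i-d_i&i&r_i
\end{array}
\]
Let $\pi_a$ be the uniform distribution on a uniformly chosen dyadic subcube of side $2^a$ of $\{0,\dots,n-1\}^{m-1}$. Let $\pi_b'$ be chosen in the same way, independently. Whatever $a$ and $b$ are, both have mean $\bar\pi$, the uniform distribution on $\{0,\dots,n-1\}^{m-1}$. Each row defines a random cluster $y=u+v$ by
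\[
u(t,x)=q_aU(t)\pi_a(x),\qquad v(t,x)=\sgn(c)\,q_bV(t)\pi_b'(x).
\]
We give each realization the intensity $|c|/(q_aq_b)$ times its probability. This defines $\mu$ and a cluster field $Y$. We keep the decomposition $y=u+v$ as a label of the cluster.

The parts $u$ and $v$ have disjoint supports, $|y|\le2H$ and $\diam y<8n$. At stage $i$, both parts have diameter less than $2^{i+3}$, and the restriction $\mu_i$ of $\mu$ to this stage satisfies
\begin{equation}\label{eq:stage}
\int(|u(0)|+|v(0)|)\,d\mu_i\le Cq_i^{-1},\qquad\mu_i(y(0)\ne0)\le C2^{im}q_i^{-2}.
\end{equation}
In rows 1--5, $u$ and $v$ each have sum zero. In row 0, $u+v$ has sum zero. We apply (\ref{eq:fourier}) to $u$ and $v$ in the first case and to $y$ in the second. Summing over the stages shows that the spectral density of $Y$ satisfies
\begin{equation}\label{eq:spec}
s_g(\lambda)\le C\min\big\{n|\lambda|,\ 1,\ (\sqrt n|\lambda|)^{-1}\big\}^2.
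\end{equation}

\emph{Step 2: the cancellation.} We claim that
\begin{equation}\label{eq:gam}
\norm{E[Y_0|Y_j,\,j\in V_0^h]}_1\le CH^{-1}\max\{h,\sqrt n\}^{-m},\qquad h\le8n.
\end{equation}
Let $F$ be a measurable function of the coordinates in $V_0^h$ with $|F|\le1$. The Poisson identity $E[N_yF(Y)]=\mu(\{y\})E[F(Y+y)]$ and the symmetry of $\mu$ give
\[
E[Y_0F(Y)]=\int y(0)\Phi(y)\,d\mu,\qquad\Phi(y)=\tfrac12E[F(Y+y)-F(Y-y)].
\]
The function $\Phi$ is odd, is bounded by one, and depends only on the restriction of $y$ to $V_0^h$. In particular, it ignores positive times, and $\Phi(y)=0$ if $y$ vanishes at all times $t\le0$.

If $u(0)\ne0$ and $\diam u<h$, then $\Phi(u+v)=\Phi(v)$. The same holds with $u$ and $v$ interchanged. Put $J_u=\int u(0)\Phi(v)\,d\mu$ and $J_v=\int v(0)\Phi(u)\,d\mu$. By (\ref{eq:stage}),
\begin{equation}\label{eq:J}
\big|E[Y_0F(Y)]-J_u-J_v\big|\le C\sum_{i\ge i_0,\ 2^{i+3}>h}q_i^{-1}\le CH^{-1}\max\{h,\sqrt n\}^{-m}.
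\end{equation}
For a time profile $U$, define
\[
\varphi_a(U;t)=\sum_x\bar\pi(x)\,E\Big[\Phi\big(q_a(U\otimes\pi_a)(\cdot+(t,x))\big)\Big].
\]
This number is bounded by one and depends only on the values of $U$ at times up to $t$. It is zero if these values vanish, and $\varphi_a(z_iU;t)=\varphi_a(U;t-2^i)$. Since $\Phi$ is odd and $\pi_a$, $\pi_b'$ are independent,
\[
J_u=\sum_{\text{rows}}\frac c{q_b}\sum_tU(t)\varphi_b(V;t),\qquad J_v=\sum_{\text{rows}}\frac c{q_a}\sum_tV(t)\varphi_a(U;t),
\]
where the outer sums run over the rows of all stages.

Consider $J_u$. Rows 1--3 of a stage share $(b,V)$, and for them $\sum cU=0$. Rows 4 and 5 share $(b,V)$, and for them $\sum cU=(z_i-1)\phi_i$ ends before $V$ begins. In row 0, $U$ ends before $V$ begins. Hence $J_u=0$.

Consider $J_v$. The term $z_i^{-1}\phi_i$ of $V$ ends before $U$ begins, and the term $d_i$ of $U$ begins after $V$ ends. Both can therefore be deleted. In rows 3 and 5 we then replace $t$ by $t+2^i$. Collecting the rows with the same value of $a$, we get
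\[
J_v=\sum_{a=i_0}^{i_1}\frac1{q_a}\sum_t\varphi_a(\phi_a;t)\Big(-f_a+\one_{\{a<i_1\}}\big(\tfrac12(1+z_a^{-1})f_{a+1}-(1-z_a^{-1})r_a\big)\Big)(t).
\]
By (\ref{eq:key}), only $a=i_1$ remains, so $|J_v|\le3/q_{i_1}=3H^{-1}n^{-m}$. Together with (\ref{eq:J}), this proves (\ref{eq:gam}).

\emph{Step 3: a two-valued version.} The coefficient $\theta(h)$ involves all Lipschitz functions of the variable at the origin. We therefore pass to a field with two values, on which every function is affine. Let $\bar Y_j$ be $Y_j$ clipped to $[-16H,16H]$. Let $(\upsilon_j)$ be i.i.d.\ uniform on $[-1,1]$ and independent of $Y$, and put
\[
X_j^{(g)}=16H\sgn(\bar Y_j-16H\upsilon_j).
\]
Given $Y$, these variables are independent with means $\bar Y_j$.

The number $\nu$ of clusters that do not vanish at the origin is Poisson. By (\ref{eq:stage}), its mean is at most $CH^{-1}q_{i_0}^{-1}\le Cn^{-m/4}$. We have $|Y_0-\bar Y_0|\le2H\nu\one_{\{\nu\ge9\}}$ and $E[\nu^2\one_{\{\nu\ge9\}}]\le E[\nu]^9$, so
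\begin{equation}\label{eq:clip}
E|Y_0-\bar Y_0|+E[|Y_0-\bar Y_0|^2]\le Cn^{-2m}.
\end{equation}
The field $Y-\bar Y$ is centered and $8n$-dependent. The field $X^{(g)}-\bar Y$ is centered and uncorrelated, with variance at most $CH^2$. Therefore
\begin{equation}\label{eq:close}
\norm{S_B(X^{(g)})-S_B(Y)}_2\le CH|B|^{1/2}.
\end{equation}
Let $\mathcal M_g=\sigma(X^{(g)}_j:j\in V_0^h)$. For $h>8n$, $X_0^{(g)}$ is independent of $\mathcal M_g$. For $h\le8n$ we use (\ref{eq:gam}) and (\ref{eq:clip}). In both cases, for $0<\alpha<m$,
\begin{equation}\label{eq:gam2}
\norm{E[X_0^{(g)}|\mathcal M_g]}_1\le CH^{-1}\max\{h,\sqrt n\}^{-m}\le CH^{-1}n^{-(m-\alpha)/2}h^{-\alpha}.
\end{equation}

\emph{Step 4: conclusion.} Carry out the construction independently for all $g\ge2$, writing $n_g$, $H_g$, $\mu^{(g)}$ and $Y^{(g)}$. Put $X=\sum_gX^{(g)}$. This field is bounded and centered, and it is ergodic as a factor of an i.i.d.\ field.

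Given $\bigvee_g\mathcal M_g$, the variables $X_0^{(g)}$ are independent with means $E[X_0^{(g)}|\mathcal M_g]$. Two laws on the same two points can be coupled at an $L^1$-distance equal to the absolute difference of their means. Hence $\theta(h)\le\sum_g\norm{E[X_0^{(g)}|\mathcal M_g]}_1$, and (i) follows from (\ref{eq:gam2}).

Since $n_{g+1}=n_g^4$, (\ref{eq:spec}) shows that $\sum_gs_g$ is bounded. With (\ref{eq:close}) and independence, this gives (ii).

For (iii), let $n=n_g$ and $\beta_g=n^{-m/2}S_{E_n}(Y^{(g)})$. By (\ref{eq:close}), $n^{-m/2}S_{E_n}(X)$ is the sum of $\beta_g$, a variable independent of $\beta_g$, and an error tending to zero in $L^2$. All these variables are bounded in $L^2$. If $n^{-m/2}S_{E_n}(X)$ had a normal limit, Cram\'er's decomposition theorem would give a subsequence of $(\beta_g)$ with a centered, possibly degenerate, normal limit. Along it, $\psi_g(t)=-\log E[e^{\mathrm it\beta_g}]$ would satisfy $4\psi_g(\pi)-\psi_g(2\pi)\to0$. However, by (\ref{eq:levy}),
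\begin{equation}\label{eq:last}
4\psi_g(\pi)-\psi_g(2\pi)=2\int\big(1-\cos(\pi n^{-m/2}y(E_n))\big)^2d\mu^{(g)}\ge8\mu^{(g)}\big(|y(E_n)|=n^{m/2}\big).
\end{equation}
Consider row 0, which has intensity $n^{-m}$. With probability $1/16$, the second coordinate lies in $[0,n/4)$ on the support of $u$ and in $[3n/4,n)$ on the support of $v$. At least $(n/4)^m$ translations then place $u$ inside $E_n\cap\{j^{(2)}>n/2\}$. They place $v$ outside $E_n$, so that $|y(E_n)|=q_{i_0}=n^{m/2}$. The right-hand side of (\ref{eq:last}) is thus at least $4^{-m}/2$ for every $g$. This contradiction proves (iii).
\end{proof}

\end{document}
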